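\documentclass[11pt]{article}

\usepackage[top=1in, left=1.4in, bottom=1in, right=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\FM}{\mathrm{FM}}
\newcommand{\LM}{\mathrm{LM}}

\title{V\'amos minors and the recognition of\\ frame and lifted-graphic matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen and Whittle that polynomially many
rank evaluations cannot always certify that a quasi-graphic matroid is a frame
matroid, or that it is lifted-graphic. One argument covers both classes: there
are exponentially many sets such that changing the rank of any one of them
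creates a V\'amos minor.
\end{abstract}

\section{Introduction}

The first version of \cite{GGW} contains two conjectures of Geelen, Gerards and
Whittle about rank oracles. Say that two matroids with the same ground set
\emph{agree on} a collection $\cA$ of subsets if each member of $\cA$ has the
same rank in both.

\begin{conjecture}\label{conj-frame}
Given a polynomial $p$, one can find a frame matroid $M$ such that, on each
collection of at most $p(|E(M)|)$ subsets of $E(M)$, some non-frame matroid
agrees with $M$.
\end{conjecture}

\begin{conjecture}\label{conj-lift}
The same holds with ``lifted-graphic'' in place of ``frame''.
\end{conjecture}

Chen and Whittle \cite{CW} proved both conjectures, and showed that the matroid
agreeing with $M$ can be chosen to be quasi-graphic. Thus neither class can be
recognised in polynomial time from a rank oracle, even among quasi-graphic
matroids. We give a simpler proof of this stronger result
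(Theorems~\ref{main-frame} and~\ref{main-lift}).

We keep the examples of Chen and Whittle, though we describe them differently.
Each is obtained from a frame or lifted-graphic matroid by changing the rank of
one set, chosen from exponentially many. This kind of oracle argument goes back
to Seymour \cite{Seymour}. The difficulty is to show that the new matroid has
left the class. In \cite[Lemmas~3.5--3.11]{CW} this is done by studying a
hypothetical graph for the whole matroid. The circuits with two elements outside
the altered set are classified and compared with the chords of a possible
Hamilton cycle, and the two classes are treated separately. Chen and Geelen
\cite{CG}, working with related examples, reconstruct the whole graph from its
small circuits and cocircuits.

The new observation here is that contracting four paths exposes a V\'amos minor
in every one of the examples of \cite{CW}. Both theorems therefore reduce to a
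fact about a single eight-element matroid, namely that the V\'amos matroid is
neither frame nor lifted-graphic. That fact is stated in \cite{GGW}. We include a
proof, which begins with a degree count of the kind used in \cite{CG,CW}.

The rest of this section sets out the definitions; other terminology follows
\cite{Oxley}. A matroid is a \emph{frame matroid} if it has an extension with a
basis $V$ such that every element is spanned by at most two members of $V$. It is
\emph{lifted-graphic} if it has the form $N\backslash e$ with $N/e$ graphic. For a
set $X$ of edges of a graph $G$, we write $G[X]$ for the subgraph formed by these
edges and their ends. Following \cite{GGW}, a matroid $M$ is
\emph{quasi-graphic} if there is a graph $G$, called a \emph{framework} for $M$,
such that
\begin{enumerate}
\item[(1)] $E(G)=E(M)$;
\item[(2)] the edge set of each component $H$ of $G$ has rank at most $|V(H)|$;
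\item[(3)] no non-loop edge at a vertex $v$ is spanned by $E(G-v)$; and
\item[(4)] $G[C]$ has at most two components whenever $C$ is a circuit of $M$.
\end{enumerate}
Condition (4) was added in the corrected version of \cite{GGW}, and is absent
from the arXiv version of \cite{CW}. We verify all four conditions.

A \emph{biased graph} $(G,\cB)$ is a graph $G$ with a set $\cB$ of cycles such
that, whenever two cycles of a theta subgraph lie in $\cB$, so does the third. It
gives two matroids on $E(G)$. In both, a set containing a member of $\cB$ is
dependent. Any other set $X$ is independent in $\FM(G,\cB)$ exactly when each
component of $G[X]$ has at most one cycle, and in $\LM(G,\cB)$ exactly when
$G[X]$ has at most one cycle in all. We use the following standard results of
Zaslavsky \cite{Z2,Zframe,Zlift}.

\begin{theorem}\label{zas}
The frame matroids are precisely the matroids $\FM(G,\cB)$, and the
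lifted-graphic matroids are precisely the matroids $\LM(G,\cB)$, where $(G,\cB)$
ranges over biased graphs. Both classes are closed under minors.
\end{theorem}

The graph $G$ is a framework for both $\FM(G,\cB)$ and $\LM(G,\cB)$. Indeed, an
independent set $X$ has at most $|V(G[X])|$ edges, adding a pendant edge preserves
independence, and every circuit is connected or is a union of two cycles.

The two matroids differ in how they treat a pair of disjoint cycles outside
$\cB$, and the examples below mix the two rules. Bowler, Funk and Slilaty
\cite{BFS} describe such mixtures in general, but we shall not need their
description.

\section{Flips and the V\'amos matroid}

Let $M$ be a matroid with ground set $E$, rank function $r$ and rank $k$. Call a
non-empty proper subset $Z$ of $E$ \emph{flippable} if $Z-e+f$ is a basis for all
$e\in Z$ and $f\in E-Z$. In that case $|Z|=k$, the proper subsets of $Z$ are
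independent, its proper supersets are spanning, and $r(Z)\in\{k-1,k\}$. The next
lemma combines circuit-hyperplane relaxation \cite[Proposition~1.5.14]{Oxley}
with its inverse, which is called tightening in \cite{CW}.

\begin{lemma}\label{flip}
Let $Z$ be flippable in $M$, and obtain $r'$ from $r$ by changing the value at $Z$
to the other member of $\{k-1,k\}$. Then $r'$ is the rank function of a matroid.
\end{lemma}

\begin{proof}
We check Whitney's rank axioms \cite{Whitney}. By the remarks above,
$r'(\emptyset)=0$ and adding one element to a set increases $r'$ by $0$ or $1$.
The remaining axiom says that, for distinct $x,y\notin X$,
\[
r'(X+x)=r'(X+y)=r'(X)\quad\text{implies}\quad r'(X+x+y)=r'(X).
\]
We may assume that $Z$ is one of these four sets. If $Z=X$, the implication holds
because $r'(X+x)=r'(X+x+y)=k$. Otherwise, by symmetry, $Z$ is $X+x$ or $X+x+y$.
Then $X+y$ is $Z-x+y$ or $Z-x$, and so is independent in $M$. Hence
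$r'(X+y)>r'(X)$, and there is nothing to prove.
\end{proof}

We denote this matroid by $M^Z$. The only set that is independent in just one of
$M$ and $M^Z$ is $Z$.

The \emph{V\'amos matroid} $V_8$ has eight elements, partitioned into four
\emph{pairs}. Its dependent sets are the sets with more than four elements,
together with \emph{five} of the six unions of two pairs. It is connected and has
rank four, and each non-spanning set either has at most three elements or is a
union of two pairs.

Compare this with the graph $D$ obtained from a $4$-cycle by replacing each edge
with a parallel pair. A set of at most four edges of $D$ contains two cycles only
if it is a union of two pairs. So the dependent sets of $\FM(D,\emptyset)$ and
$\LM(D,\emptyset)$ are the sets with more than four edges, together with
\begin{itemize}
\item in $\FM(D,\emptyset)$, the \emph{four} unions of two adjacent pairs;
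\item in $\LM(D,\emptyset)$, all \emph{six} unions of two pairs.
\end{itemize}
Thus neither matroid is $V_8$, but the following holds.
\begin{itemize}
\item[$(*)$] Take one union of two opposite pairs of $D$. Making it dependent in
$\FM(D,\emptyset)$, or independent in $\LM(D,\emptyset)$, produces $V_8$.
\end{itemize}

\begin{lemma}\label{vamos}
$V_8$ is neither a frame matroid nor a lifted-graphic matroid.
\end{lemma}

\begin{proof}
Suppose that $V_8$ is $\FM(H,\cB)$ or $\LM(H,\cB)$, where $H$ has no isolated
vertices. In the first case $H$ is connected, because $V_8$ is. In the second we
may make $H$ connected by identifying one vertex from each component, as this
changes no cycles. Since $V_8$ has rank four, $|V(H)|\geq 4$.

For each vertex $v$, the set $E(H-v)$ is non-spanning by (3). So $v$ is incident
with at least four edges, and if there are exactly four then they form two pairs.
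But $H$ has only eight edges. Hence $H$ has exactly four vertices and no loops,
and the edges at each vertex form two pairs. In particular, the two edges of each
pair have the same ends. As $H$ is connected, it is a copy of $D$ whose parallel
pairs are the pairs of $V_8$.

Each cycle of $H$ is now a pair or has one edge from each pair, and so is
independent in $V_8$. Therefore $\cB=\emptyset$, and $V_8$ is $\FM(D,\emptyset)$
or $\LM(D,\emptyset)$, a contradiction.
\end{proof}

\section{Proof of the main theorems}

We prove the two theorems of Chen and Whittle together, in a form in which $M'$
lies outside both classes.

\begin{theorem}\label{main-frame}
Given a polynomial $p$, one can find a frame matroid $M$ with the following
property. On each collection $\cA$ of at most $p(|E(M)|)$ subsets of $E(M)$, the
matroid $M$ agrees with some quasi-graphic matroid $M'$ that is neither frame nor
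lifted-graphic.
\end{theorem}

\begin{theorem}\label{main-lift}
Given a polynomial $p$, one can also find a lifted-graphic matroid $M$ with the
property in Theorem~\ref{main-frame}.
\end{theorem}

Let $n\geq4$. Take disjoint two-element sets $W_1,\ldots,W_n$, and form a graph
$G$ by joining both vertices of $W_i$ to both vertices of $W_{i+1}$, for each $i$
modulo $n$. Then $G$ is connected, with $2n$ vertices and $4n$ edges. (For even
$n$ it is the graph $G_n$ of \cite{CW}, with $W_i=\{u_{i+1},v_i\}$.) From now on,
$M$ is either one of $\FM(G,\emptyset)$ and $\LM(G,\emptyset)$.

There are $2^{n-1}$ unordered partitions of $V(G)$ into two sides, each containing
one vertex of every $W_i$. In such a partition each side induces an $n$-cycle. Let
$Z$ be the set of edges of these two cycles, so that every edge outside $Z$ joins
one cycle to the other. Let $\cZ$ be the collection of all sets $Z$ that arise in
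this way. The components of $G[Z]$ determine the partition, so $|\cZ|=2^{n-1}$.

\begin{lemma}\label{quasi}
Each $Z\in\cZ$ is flippable in $M$, and $G$ is a framework for $M^Z$.
\end{lemma}

\begin{proof}
For $e\in Z$ and $f\notin Z$, the graph $G[Z-e+f]$ has $2n$ edges and exactly one
cycle. Since $r(M)\leq 2n$, its edge set is a basis. Thus $Z$ is flippable.

Conditions (1)--(3) involve only the ranks of $E(G)$ and of sets with at most one
edge at some vertex. None of these sets is $Z$, so $M^Z$ inherits the conditions
from $M$. For (4), let $C$ be a circuit of $M^Z$. If $Z\not\subseteq C$, then $C$
is a circuit of $M$, for which (4) holds. If $Z\subseteq C$, then $G[C]$ has at
most two components, because the two cycles of $Z$ cover $V(G)$.
\end{proof}

\begin{lemma}\label{minor}
For each $Z\in\cZ$, the matroid $M^Z$ has a $V_8$-minor.
\end{lemma}

\begin{proof}
Write $W_i=\{a_i,b_i\}$ so that the cycles of $Z$ are $a_1a_2\ldots a_na_1$ and
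$b_1b_2\ldots b_nb_1$. Let $F$ be the edge set of the four disjoint paths
\[
a_1a_2,\qquad a_3a_4\ldots a_n,\qquad b_3b_4\ldots b_n,\qquad b_1b_2,
\]
and let $P$ be the union of the pairs
\begin{align*}
P_1&=\{a_2a_3,\ a_na_1\}, & P_2&=\{a_3b_4,\ b_3a_4\},\\
P_3&=\{b_2b_3,\ b_nb_1\}, & P_4&=\{a_1b_2,\ b_1a_2\}.
\end{align*}
Contracting $F$ in $G[F\cup P]$ gives $D$, with parallel pairs $P_1,P_2,P_3,P_4$
in cyclic order (Figure~\ref{fig}). Contracting a forest does not change whether a
component has no cycle, one cycle, or more than one. Hence $(M/F)|P$ is
$\FM(D,\emptyset)$ or $\LM(D,\emptyset)$.

Now $Z=F\cup P_1\cup P_3$, and $F$ is independent in both $M$ and $M^Z$. So the
independent sets of $(M^Z/F)|P$ differ from those of $(M/F)|P$ in exactly one set,
namely $P_1\cup P_3$. By $(*)$, we have $(M^Z/F)|P\cong V_8$.
\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=1.4cm,y=0.9cm]
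\foreach \nm/\px/\py/\lab/\pos in {%
  a1/-2/2/a_1/above left, a2/-0.8/0.8/a_2/below right,
  a3/0.8/0.8/a_3/below left, a4/1.4/1.4/a_4/above left,
  a5/2/2/a_5/above right, b1/-0.8/-0.8/b_1/above right,
  b2/-2/-2/b_2/below left, b3/2/-2/b_3/below right,
  b4/1.4/-1.4/b_4/below left, b5/0.8/-0.8/b_5/above left}
{
  \coordinate (\nm) at (\px,\py);
  \fill (\nm) circle (2.5pt);
  \node[\pos] at (\nm) {$\lab$};
}
\draw[line width=2pt] (a1)--(a2) (a3)--(a4)--(a5) (b1)--(b2) (b3)--(b4)--(b5);
\draw (a2)--(a3) (a5)--(a1) (a3)--(b4) (b3)--(a4)
      (b2)--(b3) (b5)--(b1) (a1)--(b2) (b1)--(a2);
\node at (0,1.4) {$P_1$};
\node at (1.33,0) {$P_2$};
\node at (0,-1.4) {$P_3$};
\node at (-1.4,0) {$P_4$};
\end{tikzpicture}
\caption{the graph $G[F\cup P]$ for $n=5$, with $F$ in bold.}
\label{fig}
\end{figure}

To finish the proof of Theorems~\ref{main-frame} and~\ref{main-lift}, choose
$n\geq4$ with $2^{n-1}>p(4n)$. Take $M=\FM(G,\emptyset)$ for the first theorem and
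$M=\LM(G,\emptyset)$ for the second. A collection $\cA$ of at most $p(4n)$ sets
omits some $Z\in\cZ$, and then $M'=M^Z$ agrees with $M$ on $\cA$. By
Lemma~\ref{quasi}, $M'$ is quasi-graphic. By Lemma~\ref{minor} it has a
$V_8$-minor, so by Lemma~\ref{vamos} and Theorem~\ref{zas} it is neither frame nor
lifted-graphic. \qed

\end{document}
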